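# Beyond Lexicographic Preferences in Multi-Type Housing Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multi-type housing market, every agent owns one item of each of $p\ge2$ types, and agents trade without money. Known extensions of top trading cycles select a strict core allocation when preferences are conditionally lexicographic. We show that this guarantee survives complementarities among items with the same owner. Our mechanism, *Handover TTC*, selects a strict core allocation on a domain strictly larger than that of CMI-trees. When the importance of types is public, it is also non-bossy and strongly group strategy-proof, on a domain strictly larger than that of LP-trees.

We prove two optimality results. For a common importance order, we give an explicit domain on which Handover TTC is the only individually rational, Pareto optimal and strategy-proof mechanism, and to which *not a single preference can be added*. We also show that CMI-trees form the largest class guaranteeing a nonempty strict core, among classes that contain the lexicographic preferences, ignore ownership, and allow worst items to be added.

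## 1 Introduction

*How far beyond lexicographic preferences can good mechanisms for multi-type housing markets go?* Some restriction is needed, because in these markets (Moulin 1995) the strict core can be empty (Konishi, Quint, and Wako 2001).

Sikdar, Adalı, and Xia (2017, Theorem 1) proved that for lexicographic preferences, their multi-type top-trading-cycles mechanism (MTTC) runs in polynomial time and selects a strict core allocation. With importance orders held fixed, it is also non-bossy and strongly group strategy-proof. They later extended strict core selection to *CMI-trees* (Sikdar, Adalı, and Xia 2019).

Both restrictions require that, whichever items remain, some single item outweighs everything else. This excludes very simple complementarities. A tenant may want a neighbor's flat only together with that neighbor's garage. A student may want a classmate's topic only together with that classmate's presentation date.

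### Our contributions

We introduce *package-lexicographic* preferences, under which an item need only be decisive when accompanied by other items of its owner. Our mechanism, *Handover TTC (HTTC)*, gives an agent who takes an item control of what remains of the endowment it came from.

**Theorem 1 (informal).** *HTTC runs in polynomial time and selects a strict core allocation for package-lexicographic preferences. If these follow public importance orders or importance trees, which may differ across agents, it is also non-bossy and strongly group strategy-proof.*

For all $n,p\ge2$, the first domain strictly contains the CMI-trees and the second strictly contains the domain of the 2017 theorem. The second also covers LP-trees with public structure, which addresses a question in that paper. Public importance cannot be dropped even for one agent (Proposition 1).

For a common importance order, we enlarge the domain further, until it is maximal.

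**Theorem 2 (informal).** *For a common importance order and all $n,p\ge2$, these guarantees hold on an explicit domain $\mathcal D$. There, HTTC is the only individually rational, Pareto optimal and strategy-proof mechanism. If any one preference is added for any one agent, no such mechanism exists.*

No *largest* such domain exists (Proposition 2). Finally, Theorem 3 explains why our domains refer to ownership: under a closure assumption, no restriction that ignores ownership can go beyond CMI-trees.

### Related Work and Discussions

The closest work is that of Sikdar, Adalı, and Xia (2017; 2019), and of Fujita et al. (2018) on conditionally lexicographic exchange without types. The latter two papers allow several items of one kind per agent, which we do not treat. Echenique, Goel, and Lee (2022) prove that the weak core is nonempty for dichotomous preferences.

Feng, Klaus, and Klijn (2024) characterize typewise TTC. Feng (2023) characterizes both typewise TTC and bundle TTC, which trades whole endowments. These results give up Pareto optimality. Coreno and Feng (2024) show that conditionally lexicographic preferences are maximal for a different property, the equivalence of Pareto optimality with efficiency under single-item exchanges.

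Trading cycles are due to Gale (Shapley and Scarf 1974), and inherited control of items appears in Pápai (2000). Our incentive proof adapts two ideas of Sikdar, Adalı, and Xia (2017): reordering cycles, and raising the bundle received to the top of a report. Our uniqueness proof follows the pattern of Svensson's (1999) proof of Ma's (1994) theorem.

## 2 Preliminaries

There are $n\ge2$ agents and $p\ge2$ types. Agent $j$ is the *owner* of the endowment $O(j)=(j_1,\dots,j_p)$. The word "owner" always refers to initial endowments. A *bundle* consists of one item of each type, and an *allocation* gives the agents disjoint bundles. A preference is a linear order over bundles. A bundle is *acceptable* to $j$ if it is at least as good as $O(j)$. A *domain* specifies a set of preferences for each agent, and a *mechanism* maps its profiles to allocations.

### Axiomatic Properties

A coalition *blocks* an allocation if it can redistribute its own endowments so that no member is worse off and some member is better off. The *strict core* consists of the unblocked allocations. These are *individually rational* (no single agent blocks) and *Pareto optimal* (the set of all agents does not block).

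A mechanism is *strongly group strategy-proof* if no coalition can misreport so that no member is worse off and some member is better off. It is *strategy-proof* if this holds for single agents. It is *non-bossy* if an agent who changes her report without changing her bundle never changes the allocation. All reports must lie in the domain.

### Lexicographic and Package-Lexicographic Preferences

A *box* is a set of bundles $\Pi=\Pi_1\times\dots\times\Pi_p$, where $\Pi_i$ is a nonempty set of type-$i$ items. Type $i$ is *open* if $|\Pi_i|\ge2$. For a set $Q$ of items, $\Pi[Q]$ is the set of bundles of $\Pi$ that contain $Q$.

**Definition 1.** A set $Q$ *secures* an item $o\in Q$ in $\Pi$ if $\Pi[Q]\neq\emptyset$ and every bundle of $\Pi[Q]$ is preferred to every bundle of $\Pi$ that lacks $o$.

A secured item belongs to the best bundle of the box.

A *CMI-tree* is a binary decision tree that separates all bundles by tests "does the bundle contain $o$?". At each node, bundles answering yes are preferred to bundles answering no. A preference has such a tree exactly when, in every box with at least two bundles, some item $o$ of an open type is secured by $\{o\}$. Indeed, the first test that splits a box supplies such an item, and conversely such items split boxes recursively.

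An *importance tree* $\tau$ assigns to each incomplete bundle $X$ a type $\tau(X)$ that it lacks. We read a bundle by starting from $X=\emptyset$ and repeatedly adding its item of type $\tau(X)$. The sets obtained are its *prefixes*. A preference is *$\tau$-lexicographic* if it compares bundles at the first item where their readings differ, using a ranking that may depend on the common prefix. These are the LP-trees with structure $\tau$ (Booth et al. 2010). When $\tau$ follows one fixed *importance order*, they are the lexicographic preferences of the 2017 theorem.

Let $X$ be a prefix, $\Pi=\Pi[X]$ a box, and $a$ an agent. Starting from $Y=X$, keep adding $a_{\tau(Y)}$ to $Y$ while $Y$ is incomplete and that item occurs in $\Pi$. The added items form the *run* of $a$.

**Definition 2.** A preference of agent $j$ is *package-lexicographic* if, in every box with at least two bundles and at least one acceptable bundle, some item $a_i$ of an open type is secured by a subset of $O(a)$. Let $\mathcal P_j$ be the set of these preferences.

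Let $\mathcal P_j(\tau)$ be the set of preferences such that, for every incomplete prefix $X$ and every box $\Pi=\Pi[X]$ with an acceptable bundle, some item $a_{\tau(X)}$ is secured by the run of $a$.

Taking $X$ to be the longest prefix common to a box shows that $\mathcal P_j(\tau)\subseteq\mathcal P_j$. Every CMI preference lies in $\mathcal P_j$, and every $\tau$-lexicographic preference lies in $\mathcal P_j(\tau)$. These last two inclusions are strict.

**Example 1.** Suppose that $j$ finds only whole endowments acceptable. The best bundle of a box with an acceptable bundle is then some $O(a)$, so her preference lies in $\mathcal P_j(\tau)$ for every $\tau$. If she accepts at least two endowments, her two best bundles are disjoint, so her preference has no CMI-tree.

**Example 2.** A *package tree* is like a CMI-tree, but may test whether a bundle contains all of $Q$, for any subset $Q$ of one endowment. Its preference lies in $\mathcal P_j$: the first test that splits a box secures any of its items of open type.

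## 3 The Handover TTC Mechanism

HTTC assigns items permanently, one cycle at a time. We use the following terms for an intermediate state.

- Agent $j$ holds a set $X_j$ of items, and is *active* if $X_j$ is incomplete.
- Her *box* $\Pi^j$ consists of the completions of $X_j$ by unassigned items.
- Her *position* is the owner of the last item she took, initially $j$.
- The last agent to take an item of $O(a)$ is $\ell(a)$, initially $a$.

The *heir* of an unassigned item $a_i$ is found by a walk starting at agent $a$. While the current agent holds a type-$i$ item, move to that item's owner. Different agents hold different items and nobody holds $a_i$, so the walk never repeats an agent. It ends at an agent without a type-$i$ item, who is the heir.

Every endowment $O(a)$ with unassigned items has an active *keeper*. This is $\ell(a)$ if she is active. Otherwise it is the heir of the unassigned item of $O(a)$ with the smallest type index.

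The mechanism has two modes. Each specifies a *package* $Q_j(a)$ for every owner $a$, and the item to which an active agent $j$ points.

- **Free mode.** $Q_j(a)$ consists of the unassigned items of $O(a)$ whose types $j$ lacks. She points to an item $a_i$ of an open type that $Q_j(a)$ secures in $\Pi^j$. If $\Pi^j$ is a single bundle, she points to any item of it that she lacks.
- **Public mode**, with importance trees $\tau_1,\dots,\tau_n$. $Q_j(a)$ is the run of $a$ from $X_j$ in $\Pi^j$. She points to the item of type $\tau_j(X_j)$ in her best bundle of $\Pi^j$.

> **Algorithm 1: HTTC**
>
> While some agent is active:
> 1. Each active agent points to an item as above. Each unassigned item points to the keeper of its endowment.
> 2. Choose a cycle and give each of its agents the item she points to.
> 3. Update the positions, $\ell$, and the keepers.

The agents of a cycle point into distinct endowments, because each endowment has only one keeper.

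**Example 3.** There are three agents and two types, $H$ and $C$. Agent 1 has order $H\rhd C$ and accepts only $O(2)$ and $O(1)$. Agent 2 is lexicographic with $H\rhd C$, likes $1_H$ best, and ranks $2_C\succ3_C\succ1_C$. Agent 3 is lexicographic with $C\rhd H$ and likes $1_C$ best.

Agents 1 and 2 first swap houses, and each becomes keeper of the other's endowment. Agent 1 then takes $2_C$. Next, agents 2 and 3 take $3_C$ and $1_C$. Finally, agent 3 takes $3_H$ as its heir. Had items pointed to their owners, as in MTTC, agent 2 would have taken $2_C$ and left agent 1 with an unacceptable bundle.

**Theorem 1.**

*(a) In free mode, HTTC selects a strict core allocation on $\prod_j\mathcal P_j$.*

*(b) In public mode, for any $\tau_1,\dots,\tau_n$, HTTC selects a strict core allocation and is non-bossy and strongly group strategy-proof on $\prod_j\mathcal P_j(\tau_j)$.*

*HTTC computes at most $n^2p$ agents' pointers and otherwise takes time polynomial in $n$ and $p$.*

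A pointer can be computed in polynomial time from an explicit ranking, an LP-tree, or a CP-net with an importance order. In free mode the same holds for package trees, by Example 2.

*Proof.* We proceed in five steps.

**Step 1: An agent never regrets an item she takes.** Call a state *sound* if every active agent $j$ points to an item $a_i$ that $Q_j(a)$ secures in $\Pi^j$. Call a profile sound if all states reachable under it are sound.

An active agent $j$ at position $a$ satisfies $\ell(a)=j$. This holds when she arrives at $a$. She is then the keeper, so no cycle without her takes an item of $O(a)$.

The *floor* of an agent $j$ at position $a$ is her worst bundle in $\Pi^j[Q_j(a)]$. Initially it is $O(j)$. Once she is inactive, it is her final bundle.

**Lemma 1.** *Implementing a cycle in a sound state lowers no floor. If $j$ takes $o$ in this cycle, her new floor is preferred to every bundle of her old box that lacks $o$.*

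*Proof.* Let $\Pi$, $a$ and $Q_j$ refer to the state before the cycle. If $j$ is outside the cycle, then $Q_j(a)$ is unchanged and her box can only shrink.

Suppose that she takes $o\in O(b)$. No other item of $O(b)$ is taken, so her new package from $b$ is $Q_j(b)\setminus\{o\}$. Her new floor therefore lies in $\Pi[Q_j(b)]$. By soundness, this proves the second assertion. It also proves the first if $b=a$, or if some bundle of $\Pi[Q_j(a)]$ lacks $o$.

Otherwise $o\notin Q_j(a)$, yet all bundles of $\Pi[Q_j(a)]$ contain $o$. The type of $o$ is then not open. In free mode this means $|\Pi|=1$, and in public mode it means $Q_j(a)=\emptyset$. In both cases the old floor was the worst bundle of $\Pi$. ∎

By Definition 2, a state is sound if every box contains an acceptable bundle. Floors are initially acceptable, so Lemma 1 shows inductively that all profiles in the theorem are sound. For every sound profile, the lemma also gives:

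> $(*)$ If $j$ takes $o$ when her box is $\Pi$, she prefers her final bundle to every bundle of $\Pi$ that lacks $o$.

The remaining steps use only that all profiles are sound and, in Step 5, that the domain contains the $\tau_j$-lexicographic preferences.

**Step 2: Running time.** Every vertex has one outgoing edge, so a cycle exists in every round. There are at most $np$ rounds. Each needs at most $n$ agents' pointers and $n$ walks of length at most $n$.

**Step 3: Strict core selection.** Let $A$ be the output. Suppose that a coalition $S$ has a redistribution $B$ of its endowments with $B(j)\succeq_jA(j)$ for all $j\in S$. We show that, throughout the execution:

1. $X_j\subseteq B(j)$ for all $j\in S$;
2. the holder of an assigned item is in $S$ if and only if its owner is.

Both hold initially. Suppose that they hold before a cycle $C$. By (2), each step of an heir's walk preserves membership in $S$, and $\ell(a)\in S$ if and only if $a\in S$. So the keeper of $O(a)$ is in $S$ if and only if $a$ is.

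Also, $B(j)\in\Pi^j$ for $j\in S$. Indeed, an assigned item of $B(j)$ is held by some $k\in S$ by (2), and lies in $B(k)$ by (1), so $k=j$.

If $j\in S$ takes $o$ in $C$, then $(*)$ gives $o\in B(j)$. Hence the owner of $o$ is in $S$, and so is the keeper of that endowment, who is the next agent of $C$. Thus all agents of $C$ are in $S$, and (1) and (2) persist. If no agent of $C$ is in $S$, then no owner of an item in $C$ is either, and they again persist.

At termination, (1) gives $B=A$ on $S$. So $S$ does not block.

**Step 4: Comparing executions in public mode.**

**Lemma 2.** *For a sound profile, the output does not depend on which cycles are chosen.*

*Proof.* Two distinct cycles $C,C'$ in a state involve disjoint agents, and hence disjoint endowments. Implement $C$. If $j\in C'$ pointed to $o\in O(b)$, then $Q_j(b)$ is unchanged and still secures $o$ in her smaller box. So she still points to $o$.

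The keeper of $O(b)$ is also unchanged. This is clear if she is $\ell(b)$. If she is an heir, the relevant item and the walk leading to her are unchanged, and she still lacks that type.

Thus $C'$ remains a cycle, and implementing the two cycles in either order gives the same state. Induction on the number of unassigned items proves the lemma. ∎

**Lemma 3.** *Suppose that a sequence of cycles leads to a state $s$. It remains valid if $j$'s preference is replaced by one whose top bundle lies in her box at $s$.*

*Proof.* That bundle lies in all her earlier boxes and contains every item she took. So she points to the same item in each of her cycles. ∎

**Step 5: Incentives.** Let $P'$ differ from the true profile $P$ only on $S$, and let $A'$ and $A$ be their outputs. Suppose that $A'(j)\succeq_jA(j)$ for all $j\in S$. We prove $A'=A$, which gives both strong group strategy-proofness and non-bossiness.

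Obtain $\hat P$ from $P'$ by giving each $j\in S$ a $\tau_j$-lexicographic preference with top bundle $A'(j)$. By Lemmas 2 and 3, every execution under $\hat P$ ends in $A'$.

Follow an execution under $P$, and suppose that its current state is also reachable under $\hat P$. Then $A'(j)\in\Pi^j$ for every $j$. If $j\in S$ takes $o$ in the next cycle, $(*)$ gives $o\in A'(j)$, so she points to $o$ under $\hat P$ too. The cycle is therefore available under $\hat P$. By induction the whole execution is valid under $\hat P$, and $A=A'$. ∎

The next proposition sharpens Theorem 2 of Sikdar, Adalı, and Xia (2017), by a similar argument.

**Proposition 1.** *Let agents have separable lexicographic preferences with fixed importance orders, except that agent 1 may use either of two distinct orders. No mechanism is individually rational, Pareto optimal and strategy-proof.*

*Proof.* Choose types $H,C$ on which the two orders disagree, named so that agent 2 has $H\rhd C$. Let agents $3,\dots,n$ like their endowments best, and let agents 1 and 2 like their own items best in all other types. Individual rationality and Pareto optimality allow only swaps between agents 1 and 2 in types $H$ and $C$. Naming outcomes by the types swapped, consider
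$$1:\ C\succ HC\succ\emptyset\succ H,\qquad 2:\ HC\succ H\succ C\succ\emptyset .$$
The outcome is $C$ or $HC$. Agent 1 can force $C$ by reporting $C\succ\emptyset\succ HC\succ H$. Agent 2 can force $HC$ by reporting $H\succ HC\succ\emptyset\succ C$. So one of them can manipulate. ∎

Non-bossiness in the 2017 theorem also requires fixed orders, so Theorem 1 retains all of its conclusions. To see this, let agents 2 and 3 have $H\rhd C$, rank $1_H\succ3_H\succ2_H$, and like $2_C$ and $1_C$ best, respectively. If agent 1 has top bundle $(2_H,3_C)$, MTTC gives it to her under either order. But agent 2 gets $1_H$ under one order and $3_H$ under the other.

## 4 A Maximal Domain for a Common Importance Order

Let all agents have the order $1\rhd\dots\rhd p$. We write a bundle as the word of its items' owners. Fix agent $j$, and regard $j$ as the last letter of the empty word. For a word $X$ of length at most $p$, let $\overline X$ be the bundle obtained by repeating its last letter. A word $X=x_1\cdots x_k$ is *ascending* if
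$$O(j)\preceq\overline{x_1}\preceq\overline{x_1x_2}\preceq\dots\preceq\overline X .$$

**Definition 3.** A *violation* is a triple $(X,b,c)$ such that $Xb$ is ascending, $\overline{Xb}\succ\overline{Xc}$, and some bundle beginning with $Xc$ is preferred to $\overline{Xb}$. Let $\mathcal D_j$ be the set of preferences without violations, and let $\mathcal D=\prod_j\mathcal D_j$.

We have $\mathcal P_j(\rhd)\subseteq\mathcal D_j$. Indeed, given a violation, the box of bundles beginning with $Xb$ or $Xc$ contains an acceptable bundle, but neither run secures its first item.

**Theorem 2.** *Let $n,p\ge2$.*

*(a) On $\mathcal D$, HTTC in public mode has all the properties in Theorem 1(b).*

*(b) It is the only individually rational, Pareto optimal and strategy-proof mechanism on $\mathcal D$.*

*(c) For any agent $j$ and any preference $R\notin\mathcal D_j$, no mechanism has these three properties once $R$ is added to $\mathcal D_j$.*

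*Proof.* **Step 1: Proof of (a).** It suffices to prove soundness. We maintain three invariants:

- The agents occupy distinct positions.
- If an agent at position $a$ holds $k$ items, the unassigned items of $O(a)$ are exactly $a_{k+1},\dots,a_p$.
- Every agent's word is ascending.

Under these invariants, the keeper of $O(a)$ is the occupant of $a$. Consider an active agent with word $X$ of length $k$. If $b_{k+1}$ is unassigned, the run of $b$ completes $X$ to $\overline{Xb}$. Choose such a $b$ for which $\overline{Xb}$ is best. Her own position is a candidate, so $Xb$ is ascending. As there is no violation, the run secures $b_{k+1}$, and she points to that item. The state is therefore sound.

The occupant of $b$ holds at most $k$ items. Hence all agents of a cycle hold equally many items. The cycle permutes their positions and preserves the invariants. This proves (a).

By Lemma 2, we may run HTTC in $p$ *stages*, one per type. Each stage is Gale's TTC on positions, in which an agent with word $X$ ranks positions $b$ by $\overline{Xb}$.

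**Step 2: Some members of $\mathcal D$.** A *plan* $\pi$ assigns a position $\pi(X)$, the agent's *wish*, to each word $X$ of length below $p$. Take a lexicographic preference that, after $X$, ranks her wish first and her current position next, if it is different. Its ascending words are those in which each letter is her wish or repeats the preceding letter. Obtain $R^\pi_r$ by moving to the bottom all bundles whose first $r$ letters do not form an ascending word.

If $X$ is ascending, $\overline X$ is not moved. Hence the ascending words stay the same. Suppose that $Xb$ is ascending and $\overline{Xb}\succ\overline{Xc}$ after the move. The same comparison held before, since otherwise $Xc$ would be ascending and neither bundle would have moved. So $\overline{Xb}$ beat all bundles beginning with $Xc$, and it still does. Thus $R^\pi_r$ has no violation.

For a bundle $B$, the plan that *follows* $B$ wishes for the next letter of $B$ after each prefix of $B$, and otherwise wishes to stay. Let $R^B=R^\pi_p$ for this plan. Its top bundle is $B$, and its acceptable bundles are the bundles $\overline X$ with $X$ a prefix of $B$.

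When all agents use plans, each stage implements exactly the cycles of wishes, and all other agents stay.

**Step 3: Proof of (b).** Let $f$ have the three properties. We prove by induction on $r$, for all profiles and executions simultaneously, that $f$ makes the assignments of the first $r$ cycles.

Let $s$ be the state after $r$ cycles, and let $C$ be the next cycle. Suppose that $j\in C$ has word $X^j$ and points to position $b^j$, and put $G^j=\overline{X^jb^j}$. By Lemma 3, replacing the preferences of any members $j$ of $C$ by $R^{G^j}$ preserves the first $r$ cycles. It also preserves $C$. By induction, at all these profiles $f$ gives each agent a bundle in her box at $s$.

Suppose that $f$ denies some $j\in C$ the item she points to. By soundness she prefers $G^j$ to her bundle. Replace her preference by $R^{G^j}$. By strategy-proofness she still does not get $G^j$. By individual rationality she therefore gets $\overline{X^j}\ne G^j$.

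So $C$ has at least two agents, and $j$ receives the item her predecessor points to. Repeat the argument with that predecessor, and continue until all preferences in $C$ have been replaced.

Now each $j\in C$ gets $G^j$ or $\overline{X^j}$, and the last agent replaced gets the latter. Going backwards around $C$, all of them get $\overline{X^j}$. Passing their remaining items along $C$ would give each her top bundle $G^j$. This contradicts Pareto optimality.

**Step 4: A market for (c).** Suppose that $f$ has the three properties on the enlarged domain. By (b), it equals HTTC on $\mathcal D$.

Given the others' reports, call a bundle $B$ *attainable* if $j$ gets it by reporting $R^B$. By strategy-proofness, any bundle she can get by any report is attainable, and reporting $R$ gives her the $R$-best attainable bundle. From now on, $\succ$ denotes $R$.

Choose a violation $(X,b,c)$ with $k=|X|$ minimal, and let $a$ be the last letter of $X$. If $(X,b,a)$ is a violation, take $c=a$.

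All other agents have preferences of the form $R^\pi_{k+1}$. We specify their wishes along the histories that arise when $j$ follows $X$. Every unspecified wish is to stay.

- At each stage $r\le k$ where $X$ requires $j$ to move, the occupant of her destination wishes to swap with her.
- If $a\in\{b,c\}$, let $m$ be the occupant of the other position in $\{b,c\}$ after stage $k$. At stage $k+1$ she wishes for $a$.
- If $a\notin\{b,c\}$, let $m$ be the occupant of $c$ after stage $k$. At stage $k+1$ she wishes for $b$, and the occupant of $b$ wishes for $a$.

Both $\overline{Xb}$ and $\overline{Xc}$ are attainable. An attainable bundle that begins with neither $Xb$ nor $Xc$ must begin with $X'a'$, where $a'$ is the last letter of $X'$ and $X'x$ is a prefix of $Xb$ with $x\ne a'$. By our choices, $(X',x,a')$ is not a violation. Such a bundle is therefore worse than $\overline{X'x}\preceq\overline{Xb}$.

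So $f$ gives $j$ a bundle beginning with $Xb$ or $Xc$. We call these *branches* $b$ and $c$. By individual rationality, in each of the first $k+1$ types every other agent stays or gets her wish. Inductively, the first $k$ types are allocated by the specified swaps, and in type $k+1$ agent $m$ gets whichever of $b,c$ agent $j$ does not. Exactly one branch grants $m$'s wish, and she prefers that branch whatever happens later.

Call the agents other than $j$ and $m$ *bystanders*. Their first $k+1$ letters are the same on both branches. Those of $m$ differ, so her later plans on the two branches can be chosen independently.

Fix the bystanders' plans. Let $\beta_d(\rho)$ be $j$'s best attainable bundle on branch $d$ when $m$ continues there with plan $\rho$. Strategy-proofness for $m$ implies:

> $(**)$ Which of $\beta_b(\rho)$ and $\beta_c(\rho')$ is better does not depend on $\rho,\rho'$.

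Otherwise, when her true plans put $j$ on the branch she dislikes, she could report plans that put $j$ on the other.

**Step 5: Contradicting $(**)$.** Among bundles that begin with $Xc$ and beat $\overline{Xb}$, choose $U=u_1\cdots u_p$ whose last change of letter is earliest. Let this change be at stage $t$, so $t\ge k+2$. Let $\rho_0$ be the plan of staying forever.

*Case 1: the first letter of $U$ after stage $k$ that lies outside $\{b,c\}$ is $y=u_t$.* For $d\in\{b,c\}$, let $U_d=Xd\cdots d\,y\cdots y$, with the change to $y$ at stage $t$. For $e\in\{b,c\}$, let $E_e$ be the bystanders' plans in which the only later wish to move is at stage $t$, from $y$ to $e$.

Under either $E_e$, agent $m$ can make any of $U,U_b,U_c$ attainable. Before stage $t$ she occupies the position in $\{b,c\}$ that $j$ does not, and at stage $t$ she takes the one other than $e$. If she instead uses $\rho_0$, branch $e$ offers exactly $\overline{Xe}$ and $U_e$, and the other branch $d$ offers only $\overline{Xd}$.

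Under $E_b$ we have $\beta_b(\rho_0)\succeq\overline{Xb}\succ\overline{Xc}=\beta_c(\rho_0)$. By $(**)$, the better of $\overline{Xb}$ and $U_b$ beats both $U$ and $U_c$. Since $U\succ\overline{Xb}$, it follows that
$$U_b\succ U\succ\overline{Xc}\qquad\text{and}\qquad U_b\succ U_c .$$
Under $E_c$ we have $U\succ\overline{Xb}=\beta_b(\rho_0)$. By $(**)$, the better of $\overline{Xc}$ and $U_c$ beats $U_b$, a contradiction.

*Case 2: that first letter occurs at a stage $s<t$, or does not exist.* We schedule the positions on branch $c$ after stage $k+1$, with $j$ following $U$. If $s$ does not exist, the first rule applies throughout.

- Before stage $s$, bystanders stay and $m$ takes the remaining position in $\{b,c\}$.
- At stage $s$, list the positions outside $\{b,c\}$ as $y_1=u_s,y_2,\dots,y_{n-2}$, and put $y_{n-1}=c$. The bystander at $y_l$ moves to $y_{l+1}$, and $m$ takes $b$.
- Strictly between $s$ and $t$, use any arrangements in which $j$ or $m$ occupies $b$.
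- At stage $t$, the bystander at $u_t$, if any, moves to $b$. Other bystanders stay, and $m$ takes the remaining position.
- After stage $t$, everyone stays.

Let each bystander follow her scheduled word. If $m$ follows hers, by a plan $\rho$, then $\beta_c(\rho)\succeq U$.

Suppose that $m$ uses $\rho_0$ on branch $c$, so she occupies $b$ forever. From stage $t$ on, a bystander can wish to move only to $b$. Hence $j$ cannot move at these stages, and the choice of $t$ gives $\beta_c(\rho_0)\prec\overline{Xb}$.

Suppose that $m$ uses $\rho_0$ on branch $b$, so she occupies $c$ forever. Before stage $s$ no bystander wishes to move. At stage $s$, if it exists, their wishes form a path ending at $c$, so none is granted. They all leave their scheduled words and stay forever. Hence $\beta_b(\rho_0)=\overline{Xb}$.

We obtain $\beta_c(\rho_0)\prec\beta_b(\rho_0)\prec\beta_c(\rho)$, which contradicts $(**)$. ∎

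**Proposition 2.** *Among the domains that contain the lexicographic preferences with a common order and admit an individually rational, Pareto optimal and strategy-proof mechanism, none contains all the others.*

*Proof.* Let $R$ be a preference of agent 1 that ranks $21\cdots1$ first and $O(1)$ second. It has the violation $(\emptyset,1,2)$. By Theorem 2(c), no such domain contains both $\mathcal D$ and $R$.

However, $R$ can be added to the lexicographic domain. Run MTTC after replacing $R$ by a lexicographic $R^\circ$ that ranks $2_1$ first and $1_1$ second in type 1, and agent 1's own item first in every other type. With a common order, MTTC runs TTC type by type, so she gets $21\cdots1$ or $O(1)$. Any bundle that $R$ prefers to her outcome is also preferred by $R^\circ$. Strict core selection and strategy-proofness therefore carry over from the 2017 theorem. ∎

## 5 Restrictions That Ignore Ownership

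Fix $p\ge2$. A *class* specifies a set of preferences for each number of agents. It is *ownership-blind* if it is closed under permuting the items of any one type. It is *extensible* if each member is the restriction of a member with one new item per type, such that replacing an old item by the new one always makes a bundle worse.

**Theorem 3.** *The CMI preferences form an ownership-blind, extensible class. Suppose that an ownership-blind, extensible class contains a non-CMI preference. Then the strict core is empty in some market where one agent's preference lies in the class and all others are separable and lexicographic with a common order.*

*Proof.* CMI preferences are clearly ownership-blind. To extend one, run its tree on the enlarged set of bundles. Break ties within each leaf by a separable lexicographic order that ranks the new items last. This gives a CMI-tree. Replacing an old item by a new one either first changes the path by turning a yes into a no, or loses the tie-break.

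**The bundles.** Take a non-CMI member of the class. It has a box $\Pi$ with at least two bundles in which no item $o$ of an open type is secured by $\{o\}$. Extend the preference once, calling the new items $z_1,\dots,z_p$. Extend it six more times, calling these items *junk*. Replacing all junk in a bundle by non-junk items improves it, as one sees by replacing the newest junk first.

Let $W$ be a set of items occurring in $\Pi$, of distinct open types. Let $[W]$ be its completion by $z_r$ in the other open types $r$, and by the fixed items of $\Pi$ in the remaining types. Enlarging $W$ improves $[W]$.

Choose $o$ so that $V=[\{o\}]$ is best, and let $i$ be its type. Every bundle of $\Pi$ containing $o$ is at least as good as $V$. Since $\{o\}$ does not secure $o$, some $W$ with $o\notin W$ satisfies $[W]\succ V$. Take such a $W$ minimal under inclusion, and put $U=[W]$. Then $|W|\ge2$, and
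$$U\succ V\succ[W']\qquad\text{for all }W'\subsetneq W .$$
Choose $y\in W$ of a type other than $i$.

**The market.** Ownership-blindness lets us assign owners freely. We use six special agents $j,a,b,u,v,w$.

- Agent $j$ has the extended preference and owns the items of $[\emptyset]$ other than $z_i$.
- Agent $a$ owns $W\setminus\{y\}$, and also $z_i$ if $W$ has no item of type $i$.
- Agent $b$ owns $y$, and agent $v$ owns $o$.

All other items of these six agents are junk. The remaining items belong to agents who like their endowments best.

Everyone except $j$ has the same order, with type $i$ first, and likes her own items best in every other type. The rankings in type $i$ begin as follows:
$$a:\ w_i\succ b_i\succ a_i,\qquad b:\ u_i\succ b_i,\qquad v:\ j_i\succ v_i,$$
$$u:\ j_i\succ w_i\succ u_i,\qquad w:\ u_i\succ a_i\succ w_i .$$

**The strict core is empty.** Suppose that an allocation lies in it. By individual rationality, the non-special agents keep their endowments, and $a,b,u,v,w$ receive listed items of type $i$.

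Decompose the allocation of type $i$ into cycles. The agents on a cycle without $j$ keep their own items of all other types, since otherwise they would block by doing so. Hence $j$'s bundle comes entirely from agents on her own cycle.

Agent $a$ does not get $b_i$. Otherwise $b$ gets $u_i$, so $w$ does not, and $\{a,w\}$ blocks by swapping type $i$.

If $v$ is on $j$'s cycle, that cycle is $(j,v)$. If $b$ is on it, then $j$ takes $b_i$, $b$ takes $u_i$, and $u$ takes $j_i$. So the cycle never contains both $a$ and $b$.

Suppose that the cycle avoids $v$. Then $j$'s bundle is at most as good as $[W']$ for some $W'\subsetneq W$. The coalition $\{j,v\}$ blocks by swapping type $i$, which gives $j$ the bundle $V$.

So the cycle is $(j,v)$, and $j$'s bundle is at most as good as $V$. Agents $u$ and $w$ must swap type $i$, since otherwise they block. Then $a$ and $b$ keep $a_i$ and $b_i$. Now $\{j,a,b,u\}$ blocks: $j$ takes $U$, agents $a,b,u$ take $b_i,u_i,j_i$ respectively, and they share the leftover items of the other types. ∎

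The same extension argument applies to package trees. They escape Theorem 3 only because they refer to ownership.

## 6 Summary and Future Work

Handing over control of endowments extends the guarantees of top trading cycles to complementarities among one owner's items. For a common importance order, the resulting mechanism is unique on $\mathcal D$, and $\mathcal D$ is maximal.

We have not determined a maximal domain when importance orders differ, nor a maximal ownership-dependent domain for nonemptiness of the strict core alone. It would also be interesting to allow indifferences, or several items of one type per agent.
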